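\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\x}{\times}
\newcommand{\too}{\longrightarrow}
\newcommand{\SD}{{\mathcal{D}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[K-contact non-Sasakian sphere bundles]{K-contact non-Sasakian
$7$-manifolds as sphere bundles over a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mu\~noz and Tralle that some compact
simply connected $7$-manifolds are K-contact but not Sasakian. The examples are
$S^3$-bundles over a quartic surface. Their Euler class vanishes, so their third
Betti number is $1$.
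\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

In their book \cite{BG}, Boyer and Galicki asked whether a compact simply
connected manifold can be K-contact without being Sasakian. The question is
modelled on the problem of finding symplectic manifolds with no K\"ahler metric.

Let us fix the terminology. A $1$-form $\eta$ on a manifold $M$ of dimension
$2n+1$ is a \emph{contact form} if it vanishes nowhere and $d\eta$ is
non-degenerate on $\SD=\ker\eta$. Its Reeb field $\xi$ is determined by
$\eta(\xi)=1$ and $i_\xi d\eta=0$. A \emph{K-contact structure} consists of a
contact form $\eta$ and an endomorphism $\Phi$ of $TM$ with three properties:
\begin{itemize}
\item $\Phi^2=-\Id+\xi\otimes\eta$ and $d\eta(\Phi u,\Phi v)=d\eta(u,v)$,
\item $g(u,v)=d\eta(\Phi u,v)+\eta(u)\eta(v)$ is a Riemannian metric,
\item the flow of $\xi$ preserves $g$.
\end{itemize}
Such a structure gives an almost complex structure on the cone $M\x\RR^{>0}$,
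which agrees with $\Phi$ on $\SD$ and rotates the plane spanned by $\xi$ and
$t\frac{\partial}{\partial t}$ through a right angle. When it is integrable, the
structure is called \emph{Sasakian}.

The only fact about Sasakian manifolds that we need is a classical obstruction
(see \cite{BlG,F} and \cite[Theorem 7.4.11]{BG}):
\begin{itemize}
\item[$(*)$] \emph{If a compact manifold of dimension $2n+1$ admits a Sasakian
structure, then its Betti number $b_p$ is even for every odd $p\leq n$.}
\end{itemize}

Hajduk and Tralle \cite{HT} used $(*)$ to give the first simply connected
K-contact non-Sasakian manifolds. These are sphere bundles over symplectic
manifolds with odd $b_3$, and their dimension is greater than $7$. Lin \cite{Lin}
found examples in dimensions $\geq 9$ by means of the hard Lefschetz property.
Dimension $5$ requires quite different tools and was settled by Mu\~noz \cite{Mu}
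(see also \cite{MR}). This note concerns dimension $7$.

\begin{theorem}[Mu\~noz--Tralle \cite{MT}]\label{thm:main}
There are compact simply connected manifolds of dimension $7$ that carry a
K-contact structure and carry no Sasakian structure.
\end{theorem}

The proof in \cite{MT}, which is also the one in the survey \cite{T}, takes a
circle bundle over a simply connected symplectic $6$-manifold whose Lefschetz map
$H^2\to H^4$ has a kernel of odd dimension. That $6$-manifold is obtained from
Gompf's surgery examples \cite{Gompf}, Donaldson--Auroux theory
\cite{Auroux,Donaldson} and Cavalcanti's results on symplectic blow-ups \cite{C}.

We use none of these tools. On a quartic surface $X\subset\CP^3$ we take the
K\"ahler form and a rational approximation to the real part of the holomorphic
$2$-form. After scaling, they are the Chern forms of line bundles $L_1,L_2$ with
$c_1(L_1)\cup c_1(L_2)=0$. The unit sphere bundle of $L_1\oplus L_2$ has an
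explicit K-contact form, and it has $b_3=1$ because its Euler class is zero.
Taking powers of $L_2$ gives a little more.

\begin{corollary}\label{cor:many}
The manifolds in Theorem \ref{thm:main} can be chosen to be $S^3$-bundles over a
K3 surface, in infinitely many diffeomorphism types.
\end{corollary}

Both ingredients have precedents. The K-contact structure on the sphere bundle is
Yamazaki's fiber join \cite{Y}, later generalised by Lerman \cite{L} and studied
in the Sasakian setting in \cite{BT}. Hajduk and Tralle \cite{HT} apply this kind
of construction to $L\oplus L$, where the Euler class is non-zero and the odd
Betti number must come from the base. This cannot work over a simply connected
$4$-manifold. The closest earlier work is that of Cho
\cite[Theorem 1.3 and Proposition 1.7]{Cho}. Using symplectic cuts and
equivariant localisation, he showed that two symplectic classes with zero product
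on a $4$-manifold, for instance a K3 surface, can make the hard Lefschetz
property fail on an $S^2$-bundle over it. The quotient of our example by the Reeb
flow is a $6$-manifold of his type. What we add is the observation that, for
integral classes, Cho's condition is the vanishing of the Euler class of the
fiber join. This proves Theorem \ref{thm:main} directly, with no $6$-manifold to
construct and no Lefschetz map to compute.

No result of these papers is assumed below. Apart from $(*)$, we use only
textbook facts on projective hypersurfaces and characteristic classes
\cite{GH,MS}. Cohomology has real coefficients unless otherwise indicated.

\section{Two symplectic forms on a quartic surface}\label{sec:2}

Let $X=\{w_0^4+w_1^4+w_2^4+w_3^4=0\}\subset\CP^3$, with its complex orientation.
This smooth compact surface is connected and simply connected by the Lefschetz
hyperplane theorem. Its canonical bundle is $\mathcal{O}_X(4-4)=\mathcal{O}_X$ by
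adjunction, so it has a nowhere vanishing holomorphic $2$-form $\Omega$.

\begin{proposition}\label{prop:forms}
There are closed real $2$-forms $\omega_1,\omega_2$ on $X$, with integral
cohomology classes, such that:
\begin{enumerate}
\item $t\omega_1+(1-t)\omega_2$ is non-degenerate for every $t\in[0,1]$,
\item $[\omega_1]\cup[\omega_2]=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\omega_1$ be the restriction of the Fubini--Study form, normalised to
represent the hyperplane class. Let $\sigma=\Omega+\overline\Omega$, which is
closed because $\Omega$ is holomorphic of top degree. Comparing types gives
$\omega_1\wedge\sigma=0$ and $\sigma^2=2\,\Omega\wedge\overline\Omega>0$. Hence
\begin{equation}\label{eqn:positive}
 (t\omega_1+(1-t)\sigma)^2=t^2\omega_1^2+(1-t)^2\sigma^2>0,
 \qquad t\in[0,1].
\end{equation}
So the pair $\omega_1,\sigma$ satisfies both conditions, and only the integrality
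of $[\sigma]$ is missing.

The subspace $W=\{a\in H^2(X): [\omega_1]\cup a=0\}$ is cut out by a linear
equation with rational coefficients. It therefore has a basis of rational classes
$[\beta_1],\ldots,[\beta_r]$, where the $\beta_i$ are closed $2$-forms. As
$[\sigma]\in W$, we can write $[\sigma]=\sum a_i[\beta_i]$ with $a_i\in\RR$. For
rational numbers $q_i$, the closed form
$$
 \sigma'=\sigma+\sum_i (q_i-a_i)\beta_i
$$
represents the rational class $\sum q_i[\beta_i]\in W$. By
\eqref{eqn:positive} and the compactness of $X\x[0,1]$, we can take the $q_i$ so
close to the $a_i$ that $(t\omega_1+(1-t)\sigma')^2>0$ for all $t\in[0,1]$.

Put $\omega_2=N\sigma'$, with $N$ a positive integer that makes the class
integral. Every convex combination of $\omega_1$ and $\omega_2$ is a positive
multiple of a convex combination of $\omega_1$ and $\sigma'$, so it is
non-degenerate. The second condition holds since $[\omega_2]\in W$.
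\end{proof}

\section{K-contact non-Sasakian sphere bundles in dimension $7$}\label{sec:3}

Let $\omega_1,\omega_2$ be any forms as in Proposition \ref{prop:forms}. Since
$[\omega_j]$ is integral, there is a Hermitian line bundle $L_j\to X$ with
$c_1(L_j)=[\omega_j]$ and with a unitary connection of curvature
$-2\pi i\,\omega_j$. Let
\begin{equation}\label{eqn:M}
 S^3\too M\stackrel{\rho}{\too} X
\end{equation}
be the unit sphere bundle of $E=L_1\oplus L_2$. The next statement is an instance
of the constructions of \cite{L,Y}. We check it directly.

\begin{proposition}\label{prop:K}
The manifold $M$ admits a K-contact structure.
\end{proposition}

\begin{proof}
Choose unitary frames of $L_1,L_2$ over a ball $U\subset X$. The connections
become $d+iA_j$, where the $A_j$ are real $1$-forms with $dA_j=-2\pi\omega_j$,
and $\rho^{-1}(U)$ becomes $U\x S^3\subset U\x\CC^2$. Let $z_j=x_j+iy_j$ be the
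fiber coordinates, and let $\eta_0=\sum(x_jdy_j-y_jdx_j)$ be the standard contact
form of $S^3$, whose Reeb flow is $z\mapsto e^{is}z$. Set
$$
 \eta=\eta_0+|z_1|^2A_1+|z_2|^2A_2 .
$$
A change of frames replaces $z_j$ by $e^{if_j}z_j$ and $A_j$ by $A_j-df_j$, for
real functions $f_j$ on $U$. It also replaces $\eta_0$ by
$\eta_0+\sum|z_j|^2df_j$. The extra terms cancel, so $\eta$ is defined on all of
$M$. It is invariant under the circle action $z\mapsto e^{is}z$, whose generator
we call $\xi$.

Given $p\in X$, change the frames so that $A_1$ and $A_2$ vanish at $p$. Then at
every point of the fiber over $p$ we have
$$
 \eta=\eta_0,\qquad
 d\eta=d\eta_0-2\pi\left(|z_1|^2\omega_1+|z_2|^2\omega_2\right).
$$
Thus $\SD=\ker\eta$ is the direct sum of $\ker\eta_0\subset TS^3$ and $T_pX$, and
the two summands are orthogonal for $d\eta$. The form $d\eta$ is non-degenerate
on the first because $\eta_0$ is contact. It is non-degenerate on the second by
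Proposition \ref{prop:forms}, because $|z_1|^2+|z_2|^2=1$. Hence $\eta$ is a
contact form. The same formulas give $\eta(\xi)=1$ and $i_\xi d\eta=0$, so $\xi$
is its Reeb field.

As the Reeb flow is a circle action, $\Phi$ comes from the usual polar
decomposition. Average a metric on $\SD$ over the circle to get an invariant
metric $h$, and define $B\colon\SD\to\SD$ by $d\eta(u,v)=h(u,Bv)$. Then $B$ is
skew-adjoint and invertible, so $P=(-B^2)^{1/2}$ is symmetric and positive
definite. The map $\Phi=BP^{-1}$ is $h$-orthogonal, commutes with $B$ and has
square $-\Id$. Therefore
$$
 d\eta(\Phi u,\Phi v)=d\eta(u,v),\qquad d\eta(\Phi u,v)=h(u,Pv),
 \qquad u,v\in\SD .
$$
Extend $\Phi$ by $\Phi\xi=0$. Then $g=d\eta(\Phi\,\cdot,\cdot)+\eta\otimes\eta$
is a Riemannian metric. The flow of $\xi$ preserves $\eta$ and $h$, hence it
preserves $\Phi$ and $g$.
\end{proof}

Theorem \ref{thm:main} is contained in the following statement.

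\begin{theorem}\label{thm:example}
The compact K-contact $7$-manifold $M$ is simply connected and has $b_3(M)=1$. In
particular, it admits no Sasakian structure.
\end{theorem}

\begin{proof}
The fiber and the base of \eqref{eqn:M} are simply connected, so $M$ is too. The
Euler class of the bundle is
$$
 e=c_1(L_1)\cup c_1(L_2)=[\omega_1]\cup[\omega_2]=0 .
$$
By Poincar\'e duality, $b_3(X)=b_1(X)=0$. The Gysin sequence
$$
 0=H^3(X)\too H^3(M)\too H^0(X)\stackrel{\cup\, e}{\too}H^4(X)
$$
now gives $H^3(M)\cong H^0(X)=\RR$. By $(*)$ with $p=n=3$, there is no Sasakian
structure on $M$.
\end{proof}

It remains to show that the construction gives infinitely many manifolds.

\begin{proof}[Proof of Corollary \ref{cor:many}]
For each integer $k\geq1$, the pair $\omega_1,k\omega_2$ also satisfies
Proposition \ref{prop:forms}. So Theorem \ref{thm:example} applies to the unit
sphere bundle $\rho\colon M_k\to X$ of $E_k=L_1\oplus L_2^{\otimes k}$. The
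integral Euler class vanishes, since $H^4(X,\ZZ)\cong\ZZ$ has no torsion. As
$H^1(X,\ZZ)=0$, the Gysin sequence shows that
$\rho^*\colon H^4(X,\ZZ)\to H^4(M_k,\ZZ)$ is an isomorphism. We have
$TM_k\oplus\RR\cong\rho^*(TX\oplus E_k)$, so the Pontryagin class
$p_1(M_k)\in H^4(M_k,\ZZ)\cong\ZZ$ corresponds to the integer
$$
 \int_X p_1(X)+\int_X\omega_1^2+k^2\int_X\omega_2^2 .
$$
Its absolute value is a diffeomorphism invariant of $M_k$. It tends to infinity
with $k$, because $\omega_2$ is symplectic and so $\int_X\omega_2^2\neq0$.
\end{proof}

\end{document}
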